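# The Exact Price of Peeling near the Orientability Threshold – Finite-Size Scaling of Spatially Coupled Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many hashing-based data structures can be built greedily if an underlying random $k$-uniform hypergraph on $n$ vertices is $\ell$-peelable. Walzer showed that spatially coupled hypergraphs, whose hyperedges lie in random windows of $n/(z+1)$ consecutive vertices, are $\ell$-peelable at every fixed density below the $\ell$-orientability threshold $c^*_{k,\ell}$ of fully random hypergraphs, for a suitable constant $z$. That theorem gives no rate of convergence.

We determine the rate up to constant factors. For $z=\Theta((n/\log n)^{1/3})$ the construction is $\ell$-peelable with high probability with
$$c^*_{k,\ell}\,n-O\big(n^{2/3}(\log n)^{1/3}\big)$$
hyperedges. No choice of $z$ beyond a fixed constant gives a second-order term of smaller order. For $n^{\Omega(1)}\le z=o(\sqrt n)$, we show that peeling breaks down when the density inside the coupled chain is $\Theta(\sqrt{z\log n/n})$ *below* $c^*_{k,\ell}$. The main tool is a two-sided comparison between peeling and its idealised recursion, with an error that does not accumulate over the rounds.

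## 1 Introduction

In a multiple-choice data structure, each of $m$ keys is hashed to $k$ out of $n$ buckets of capacity $\ell$. The buckets are the vertices of a hypergraph and the keys are its hyperedges, with repeated hyperedges counted separately. The hypergraph is *$\ell$-orientable* if every hyperedge can be assigned to one of its vertices so that no vertex receives more than $\ell$. It is *$\ell$-peelable* if repeatedly deleting vertices of degree at most $\ell$, with their hyperedges, deletes everything. Equivalently, its *core*, the largest subhypergraph of minimum degree at least $\ell+1$, is empty.

Throughout, $k\ge2$ and $\ell\ge1$ are fixed with $k+\ell\ge4$. Constants depend only on $k$ and $\ell$ unless stated otherwise, and "whp" means with probability $1-o(1)$. We write $c^*=c^*_{k,\ell}$ for the threshold density $m/n$ for $\ell$-orientability of fully random $k$-uniform hypergraphs [1, 2, 3, 8].

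Walzer [12] proved that every fixed density $c<c^*$ is attained by hypergraphs with i.i.d. hyperedges that are whp $\ell$-peelable. He conjectured that no distribution of hyperedges gets beyond $c^*$, and Xu et al. [13] recently resolved this conjecture in the affirmative. The remaining question is how close to $c^*n$ one can get for a given $n$.

**Theorem 1.1.** *There is a constant $C$ and, for each large $n$, a distribution on the $k$-subsets of $[n]$ with the following property. The hypergraph formed by*
$$m\le c^*n-Cn^{2/3}(\log n)^{1/3}$$
*independent samples is $\ell$-peelable with probability $1-O(n^{-1/3})$.*

We use Walzer's construction, and we show that for this construction the second-order term is tight, including the logarithm.

### 1.1 Consequences for Data Structures

Assume fully random hash functions. Theorem 1.1 can be substituted into the applications in [12, §1.1]. For example, for $k\ge3$ it gives an $r$-bit retrieval data structure with $k$ probes per query, linear construction time and
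$$\big(1/c^*_{k,1}+O((\log m/m)^{1/3})\big)\,rm$$
bits. The same factor bounds the number of cells per key in an invertible Bloom lookup table.

### 1.2 New Results

The following is the construction from [12], with hyperedge positions shifted by $\frac12$.

**Definition 1.2.** Let $w_0=n/(z+1)$. The hypergraph $F_n=F(n,k,c,z)$ has vertices $0,\dots,n-1$ and $m=\lfloor czw_0\rfloor$ independent hyperedges. To obtain one, choose $y\in[0,z)$ uniformly, then choose $x_1,\dots,x_k\in[y,y+1)$ uniformly and independently, and take $\{\lfloor w_0x_1\rfloor,\dots,\lfloor w_0x_k\rfloor\}$.

Both $c$ and $z$ may depend on $n$. The relevant scale for $c$ is
$$\Delta=\sqrt{(z+1)\log n/n}.$$

**Theorem 1.3.** *There are constants $C,z_0$, and for each $\varepsilon>0$ a constant $\kappa>0$, such that:*

1. *If $1\le z\le\sqrt n$ and $c\le c^*-C\Delta$, then $F_n$ is $\ell$-peelable with probability $1-O(z^2/n)$.*
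2. *If $n^\varepsilon\le z\le n/\log^9n$ and $c\ge c^*-\kappa\Delta$, then whp $F_n$ is not $\ell$-peelable.*
3. *If $z_0\le z\le\sqrt n$ and $c\ge c^*+C(e^{-z/C}+\Delta)$, then whp $F_n$ is not $\ell$-peelable.*

**Corollary 1.4.** *Let $s_n=n^{2/3}(\log n)^{1/3}$ and let $z_0$ be a sufficiently large constant. If $z\ge z_0$ and $F_n$ is $\ell$-peelable with probability $\Omega(1)$, then $c^*n-m=\Omega(s_n)$. If moreover $c^*n-m=O(s_n)$, then $z=\Theta((n/\log n)^{1/3})$.*

*Proof of Corollary 1.4.* Fix any constant $A$. It suffices to consider large $n$ with $c^*n-m\le As_n$. Since $m\le c(n-w_0)$, these satisfy
$$c\ge c^*+\frac{c^*w_0-As_n}{n-w_0}.$$

If $z\le n^{1/4}$, this gives $c\ge c^*+c^*/(2z)$, while $\Delta=o(1/z)$. For large $z_0$, part 3 of Theorem 1.3 excludes this case.

If $z>n/\log^9n$, then whp $F_n$ contains a version of itself with $\mathrm{Po}(m/2)$ hyperedges. In that version, each of at least $n/2$ vertices $v$ independently carries $\ell+1$ copies of $\{v\}$ with probability $(\log n)^{-O(1)}$. This excludes the case as well.

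Hence part 2 applies with $\varepsilon=1/4$ and gives $c<c^*-\kappa\Delta$. Therefore
$$c^*n-m\ge c^*w_0+\kappa\Delta(n-w_0)=\Omega\big(n/z+\sqrt{zn\log n}\big),$$
and both claims follow. ∎

*Proof of Theorem 1.1.* Take $z=(n/\log n)^{1/3}$ and $c=c^*-C\Delta$. Then $F_n$ has $c^*n-O(s_n)$ hyperedges and is $\ell$-peelable with probability $1-O(n^{-1/3})$. The expected number of hyperedges with fewer than $k$ vertices is $O(z)$. By Markov's inequality there are at most $n^{2/3}$ of them with probability $1-O(n^{-1/3})$. The other hyperedges are independent samples from the hyperedge distribution conditioned on size $k$, which is the required distribution. ∎

### 1.3 Comparison with Previous Work

The proof in [12] uses local weak convergence, with $z$ and $c^*-c$ fixed as $n\to\infty$. Klausen, Pagh and Walzer [6] bound the failure probability by $O(1/n)$, still at a fixed distance from $c^*$. Both statements are contained in part 1 of Theorem 1.3 (for fixed $z<1$, see the end of Section 4). We know of no earlier proof of a polynomially small gap, nor of a matching lower bound.

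There are heuristic predictions. Walzer [12, §6] balances the loss at the borders against local fluctuations and recommends $z=\Theta(n^{1/3})$. Our results confirm the exponent and add a logarithmic correction: at $z=n^{1/3}$ the deficit is $\Theta(n^{2/3}\sqrt{\log n})$, which is slightly suboptimal. For coupled LDPC codes, Olmos and Urbanke [10] and Sokolovskii, Brännström and Graell i Amat [11] give scaling laws based on Gaussian approximations of the decoder. A scaling exponent of about $3$ is suggested on heuristic grounds in [9].

### 1.4 The Technique

Peeling proceeds in two waves that start at the borders. Near $c^*$ they take polynomially many rounds, so neighbourhoods of the relevant depth are not trees. We instead split the hypergraph into classes in which the $k$ incidences of a hyperedge are independent, and expose each class through moving cut-offs. All quantities that matter then have explicit distributions, however long the process has run. The classes are chosen so that their errors sum to the fluctuation of a single window.

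Cut-offs and death processes come from the work of Kim [5] and Janson and Luczak [4] on cores. The potential function and the identity in Lemma 3.2(1) come from the theory of threshold saturation [7, 14]. The first-moment bound for small cores is standard; compare [12, §4].

### 1.5 Outline

Section 2 reduces peeling to two deterministic inequalities, and Section 3 constructs solutions to them. Section 4 proves part 1 of Theorem 1.3. Section 5 proves parts 2 and 3.

## 2 The Peeling Process and Perturbed Peeling Operators

We work with a Poisson model and return to $F_n$ in Sections 4 and 5.

**Definition 2.1.** Let $w,R\in\mathbb N$ and let $c:\mathbb R\to[0,\ell]$ be constant on each $[i,i+1)$, $i\in\mathbb Z$. Take a Poisson process of intensity $w\,c(y)\,dy\,dx_1\cdots dx_k$ on
$$\{(y,x_1,\dots,x_k):\ x_j\in[y,y+1)\cap[0,R)\text{ for all }j\}.$$
Each point contributes the hyperedge $(\lfloor wx_1\rfloor,\dots,\lfloor wx_k\rfloor)$ to $G=G(w,R,c)$. Its *index* is $\lfloor y\rfloor$.

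A hyperedge with a repeated entry is *degenerate*. In $G$, repeated entries count towards degrees with multiplicity, which can only hinder peeling. Our lower bound will use only non-degenerate hyperedges.

Let $Q(\xi)=\Pr[\mathrm{Po}(\xi)\ge\ell]$. We have $Q(\xi)\le\xi^\ell$ and $Q'\le1$. Moreover,
$$\frac{\xi Q'(\xi)}{Q(\xi)}=\Big((\ell-1)!\sum_{i\ge0}\frac{\xi^i}{(\ell+i)!}\Big)^{-1}\quad\text{is at most $\ell$ and strictly decreasing.}\tag{1}$$
For measurable $f:\mathbb R\to[0,1]$ define
$$(\mathbf Tf)(x)=k\int_{x-1}^{x}c(y)\Big(\int_y^{y+1}f\Big)^{k-1}dy.$$
Functions on $[0,R]$ are extended by zero. For constant $c$, the map $f\mapsto Q(\mathbf Tf)$ is the idealised peeling operator $\hat{\mathbf P}$ of [12].

Call $f:[0,R]\to(0,1)$ *regular* if $\sqrt{Q^{-1}\circ f}$ is bounded by $\Lambda$ and is $\Lambda$-Lipschitz. Here $\Lambda$ is a constant large enough for the constructions in Section 3. For regular $f$, the function $Q^{-1}\circ f$ is $O(1)$-Lipschitz. So is $\sqrt f$, because $\xi Q'(\xi)^2\le\ell Q(\xi)$.

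The goal of this section is the following comparison principle.

**Proposition 2.2.** *There is a constant $C_0$ such that the following holds for large $w$, for $1\le L\le w^{1/8}$ and for $\delta\ge C_0\sqrt{L/w}$.*

1. *Let $1\equiv f_0\ge f_1\ge\dots\ge f_{t^*}$ on $[0,R]$. Suppose that for each $t\ge1$ the function $f_t$ is regular and*
$$Q^{-1}(f_t)-\delta f_t^{-3/4}\ge\mathbf Tf_{t-1}\quad\text{on }[0,R].$$
*Then, with probability $1-O(t^*Re^{-L})$, the core of $G$ has $O(w\max f_{t^*}+\sqrt w)$ hyperedges of each index.*
2. *Suppose that $f$ is regular and*
$$Q^{-1}(f)+\delta f^{-3/4}\le\mathbf Tf\quad\text{on }[0,R].$$
*Then, with probability $1-O(Re^{-L})$, the non-degenerate hyperedges of $G$ have a non-empty core.*

We write $\delta_0=\sqrt{L/w}$ for the rest of the section.

### 2.1 Splitting the Hypergraph into Product Classes

Let $h_0$ be the power of $\frac12$ in $(\frac12w^{-1/4},w^{-1/4}]$. The *rim* of a dyadic interval $J$ is $J\cup(J+1)$. For a point $(y,x_1,\dots,x_k)$, let $J$ be the largest dyadic interval containing $y$, with $h_0\le|J|\le1$, whose rim contains at most one of the $x_j$. If there is none, call the point *exceptional* and take the dyadic $J\ni y$ of length $h_0$.

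Call $h=|J|$ the *level*. We have $h\le\frac12$, since the rim of the unit interval containing $y$ contains all $x_j$. The rim of the dyadic parent $J'$ of $J$ contains at least two of the $x_j$.

Write $J=[s,s+h)\subset[i,i+1)$. Cut $[s,s+1+h)$ at $i+1$ and at the endpoints of $J$, $J+1$, $J'$ and $J'+1$. This gives at most five *pieces*:

- *Narrow* pieces lie in the rim of $J'$ and have length $h$.
- The other, *wide*, pieces have an endpoint at $i+1$ and a length that is a multiple of $h$.

The *class* of the point is $(J,I_1,\dots,I_k)$, where $I_j$ is the piece containing $x_j$. At least two entries $I_j$ are narrow. Rims are nested, so for $y\in J$ the pieces determine both whether $J$ is selected and whether the point is exceptional. Each piece lies inside $[0,R)$ or is disjoint from it.

The constraint $x_j\in[y,y+1)$ is automatic unless $I_j$ is $J$ or $J+1$. In a non-exceptional class there is at most one such $j$, and integrating out $y$ gives a factor affine in $x_j$. The class therefore consists of a Poisson number of hyperedges with *independent* coordinates, each having an affine density on its piece.

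Let $G^-\subseteq G$ consist of the non-exceptional classes. Obtain $G^+\supseteq G$ by dropping the constraints $x_j\in[y,y+1)$ in the exceptional classes. This makes their coordinates independent and uniform on their pieces.

A *type* $\tau$ is a class of $G^+$ of positive intensity together with a coordinate $j$. It has a piece $I_\tau$ and a probability density $\varphi_\tau\le2/|I_\tau|$. Let $N_\tau$ be the expected size of its class, and let $L_\tau=L/\sqrt h$. For a vector $u$ indexed by types, $u_\tau^\times$ denotes the product of $u_\sigma$ over the $k-1$ *other* types $\sigma$ of the class of $\tau$. Put
$$\lambda_u(x)=\frac1w\sum_\tau N_\tau u_\tau\varphi_\tau(x).$$

**Lemma 2.3.** *Let $x\in[0,R)$, let $f:[0,R]\to[0,1]$ and let $b_\tau=\int\varphi_\tau f$.*

1. *$\sum_\tau e^{-L_\tau}=O(Re^{-L})$. The $L_\tau$ belonging to one index sum to $O(\sqrt w)$.*
2. *$\lambda_{b^\times}(x)=\mathbf Tf(x)+O(w^{-1/2})$, whether or not the exceptional classes are included.*
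3. *$\sum_{\tau:\,x\in I_\tau}(\sqrt{N_\tau L_\tau}+L_\tau)/|I_\tau|=O(w\delta_0)$.*
4. *If $f$ is regular or $f\equiv1$, then $\sum_\tau\varphi_\tau(x)\sqrt{N_\tau L_\tau/b_\tau}=O(w\delta_0f(x)^{-3/4})$.*

*Proof.* Each index has $O(1/h)$ types of level $h$. This gives (1), using $Lh_0^{-3/2}=O(\sqrt w)$.

At level $h$ we have $N_\tau\le\ell wh^3$, and $N_\tau\le\ell wh^3|I_\tau|$ if $I_\tau$ is wide. The point $x$ lies in the pieces of $O(1)$ narrow types and, for each $j\le1/h$, of $O(1)$ wide types of length $jh$.

For (2), weight each point of $G$ that has a coordinate at $x$ by the product of $f$ over its other coordinates. The resulting intensity at $x$ is $w\mathbf Tf(x)$. In $G^-$ and $G^+$ the same intensity is $w\lambda_{b^\times}(x)$, without and with the exceptional classes respectively. By the counts above, those classes contribute $O(wh_0^2)$.

For (3), level $h$ contributes at most
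$$O\Big(\sqrt{wLh^{5/2}}\,\Big(\frac1h+\sum_{j\le1/h}\frac1{\sqrt{jh}}\Big)+Lh^{-3/2}\log\frac1h\Big)=O\Big(h^{1/4}\sqrt{wL}+Lh^{-3/2}\log w\Big).$$
The sum over dyadic $h\ge h_0$ is $O(\sqrt{wL})$.

For (4), let $x\in I_\tau$. Since $\sqrt f$ is Lipschitz, $I_\tau$ has a subinterval containing $x$, of length $\Omega(\sqrt{f(x)}\,|I_\tau|)$, on which $f\ge f(x)/4$. The non-negative affine function $\varphi_\tau$ has average at least $\varphi_\tau(x)/2$ there. Hence $b_\tau=\Omega(f(x)^{3/2}\varphi_\tau(x)|I_\tau|)$, and so
$$\varphi_\tau(x)/\sqrt{b_\tau}=O\big(f(x)^{-3/4}/|I_\tau|\big).$$
Now apply (3). ∎

### 2.2 Exposing the Hypergraph by Cut-Offs

Any collection of classes of $G^+$ can be generated as follows. For each class take $\mathrm{Po}(N_\tau)$ *frames*, each having one *stub* of each of the $k$ types of the class. For each of these types $\tau$, take as many *slots* as there are frames. Place each slot at the vertex $\lfloor wx\rfloor$, for an independent $x\sim\varphi_\tau$. Finally, match the stubs and slots of each type uniformly at random. This turns the frames into hyperedges.

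We call stubs and slots *objects* and build the matching gradually. Every object receives an independent uniform *label* in $[0,1]$. Every type has a stub cut-off and a slot cut-off, both initially $1$.

A *move* names an unmatched object, the *partner*. It then lowers the cut-off for objects of the same type and the opposite kind. The move ends when the cut-off reaches a value specified in advance or meets the label of an unmatched object. In the second case that object is matched with the partner.

A *strategy* chooses moves based on the objects and on the outcomes of earlier moves, without otherwise seeing labels. When it stops, the remaining objects are matched uniformly.

**Lemma 2.4.** *For every strategy:*

1. *Given the objects, the final matchings are independent and uniform. For any set of types, this remains true after also conditioning on the labels of all other types.*
2. *Suppose the strategy always brings the two cut-offs of $\tau$ to fixed values $\theta_\tau,\eta_\tau$. Let $M_\tau$ be the number of unmatched stubs, equivalently slots, of type $\tau$ at that moment. Then $M_\tau\sim\mathrm{Po}(N_\tau\theta_\tau\eta_\tau)$, and $M_\tau$ is independent of the hyperedges of the other classes.*

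*Proof.* Given the history, the labels of unmatched objects are independent and uniform below their cut-offs. Consider a move in a type with $M$ unmatched stubs. The next object to be met is uniform among the $M$ candidates. Independently, the decrease of the logarithm of the cut-off until it is met is exponential with rate $M$.

The run therefore has the same law as the following one. Draw the uniform matchings in advance. Independently, draw for each type a pure death process that starts at the number of its frames and has unit death rate per individual. Use minus the logarithm of the product of the two cut-offs as its clock. At each death, reveal the mate of the current partner.

This proves the first claim of (1). It also proves (2), since an individual survives with probability $\theta_\tau\eta_\tau$. Conditioning on the labels of some types leaves the argument intact for the remaining types. ∎

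Fix vectors $\theta,\eta$ with entries in $[0,1]$.

- A frame and its stubs are *live* if each of its stubs has label at most the corresponding entry of $\theta$.
- A slot of type $\tau$ is *present* if its label is at most $\eta_\tau$.
- A present slot is *heavy* if its vertex has at least $\ell+1$ present slots.

Let $A_\tau(\theta)$ and $B_\tau(\eta)$ count the live stubs and the heavy slots of type $\tau$. They do not depend on the strategy. Two types, or classes, are *near* if their indices differ by at most $1$. Only near types can have slots at the same vertex.

We use Bernstein's inequality in the following form. If $Z\ge0$ and $\log\mathbb Ee^{t(Z-\mathbb EZ)}=O(t^2\mathbb EZ)$ for $|t|\le1$, then for a suitable constant $C$ and all $u>0$,
$$\Pr\big[\,|\sqrt Z-\sqrt{\mathbb EZ}|>C\sqrt u\,\big]\le2e^{-u}.\tag{2}$$
This applies in particular to Poisson variables.

**Lemma 2.5.** *There is a constant $C_1$ such that for fixed $\theta,\eta$ there are events $\mathcal B_\tau$ of probability $O(e^{-L_\tau})$ with the following properties. Each $\mathcal B_\tau$ depends only on the objects and labels of types near $\tau$ and on independent auxiliary randomness. If none of them occurs, then for all $\tau$ and all regular $f$, with $b_\tau=\int\varphi_\tau f$:*

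1. *$\big|\sqrt{A_\tau(\theta)}-\sqrt{N_\tau\theta_\tau\theta_\tau^\times}\big|\le C_1\sqrt{L_\tau}$.*
2. *If $\lambda_\eta\le Q^{-1}(f)-C_1\delta_0$ on $[0,R)$, then $\sqrt{B_\tau(\eta)}\le\sqrt{N_\tau\eta_\tau b_\tau}+C_1\sqrt{L_\tau}$.*
3. *If $\lambda_\eta\ge Q^{-1}(f)+C_1\delta_0$ on $[0,R)$, then $\sqrt{B_\tau(\eta)}\ge\sqrt{N_\tau\eta_\tau b_\tau}-C_1\sqrt{L_\tau}$.*

*Proof.* Claim (1) follows from inequality (2), as $A_\tau(\theta)$ is Poisson.

The number $Y_\tau$ of present slots of type $\tau$ is $\mathrm{Po}(N_\tau\eta_\tau)$, but these numbers are dependent within a class. Take independent Poisson variables $Y_\tau^\pm$ with means
$$\nu_\tau^\pm=\big(\sqrt{N_\tau\eta_\tau}\pm C\sqrt{L_\tau}\big)_+^2.$$
For large $C$, we have $Y_\tau^-\le Y_\tau\le Y_\tau^+$ except with probability $O(e^{-L_\tau})$.

Extend the locations of the present slots of each type to an infinite i.i.d. sequence. Let $B_\tau^\pm$ be the heavy counts obtained by using the first $Y_\sigma^\pm$ terms for every $\sigma$. If all the inequalities $Y_\sigma^-\le Y_\sigma\le Y_\sigma^+$ hold, then $B_\tau^-\le B_\tau(\eta)\le B_\tau^+$.

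In each of the two auxiliary models, the numbers $Z_{v,\sigma}$ of slots of type $\sigma$ at vertex $v$ are independent Poisson variables. Let $S_v=\sum_\sigma Z_{v,\sigma}$. By Lemma 2.3(3), $\mathbb ES_v$ is within $O(\delta_0)$ of the average of $\lambda_\eta$ over $[v/w,(v+1)/w)$. In particular it is bounded, by Lemma 2.3(2).

Now $B_\tau^\pm$ is the sum of the independent variables $W_v=Z_{v,\tau}\mathbb 1[S_v>\ell]$. Poisson size-biasing gives $\mathbb EW_v=\mathbb EZ_{v,\tau}\cdot Q(\mathbb ES_v)$ and
$$\mathbb E[W_v^2e^{W_v}]\le\mathbb EZ_{v,\tau}\cdot\mathbb E\big[(S_v+1)e^{S_v+1}\mathbb 1[S_v\ge\ell]\big]=O(\mathbb EW_v).$$
The last step uses $\Pr[S_v=\ell+i]\le\Pr[S_v=\ell](\mathbb ES_v)^i/i!$. Hence inequality (2) applies to $B_\tau^\pm$.

Recall that $Q^{-1}\circ f$ is Lipschitz. For large $C_1$, the hypothesis of claim (2) therefore gives $\mathbb EB_\tau^+\le\nu_\tau^+b_\tau$, and that of claim (3) gives $\mathbb EB_\tau^-\ge\nu_\tau^-b_\tau$. Let $\mathcal B_\tau$ be the event that one of the estimates for $A_\tau$, $Y_\tau$ or $B_\tau^\pm$ fails. ∎

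An unmatched slot is *free* if its vertex has at most $\ell$ unmatched slots. An unmatched stub is *free* if another stub of its frame is matched.

**Observation 2.6.** *As long as all partners have been free, no matched object belongs to a hyperedge of the core. If at some moment there is no free object, the unmatched objects form a subhypergraph of minimum degree at least $\ell+1$, however the matching is completed.*

The first claim follows by induction over the moves. The second follows from the definition of free.

### 2.3 Proof of the Comparison Principle

We take $C_1$ large enough that inequality (2) holds for Poisson variables with $C=C_1$. We then choose a constant $K$ large compared with $C_1$, and finally $C_0$ large compared with $K$.

*Proof of Proposition 2.2(1).* We work in $G^+$. Let $b_\tau^t=\int\varphi_\tau f_t$.

**The schedule.** We define non-increasing vectors $\theta^t,\eta^t$, starting from $\theta^0=\eta^0=1$. In a class with $N_\tau<K^2L_\tau$, they stay at $1$.

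In any other class, let $\hat b^t=b^t$ as long as $N_\tau b_\tau^t(b^t)_\tau^\times\ge K^2L_\tau$. This condition is the same for all types of the class. At the first $t$ where it fails, choose the point on the segment from $b^{t-1}$ to $b^t$ where it holds with equality. *Freeze* $\hat b$ at this point from then on. Thus $\hat b^t\ge b^t$, and $\hat b^t$ is non-increasing in $t$. Put
$$r=K\sqrt{\frac{L_\tau}{N_\tau\hat b_\tau^t(\hat b^t)_\tau^\times}}\le1,$$
$$\theta_\tau^t=\min\{\theta_\tau^{t-1},(1+r)\hat b_\tau^t\},\qquad\eta_\tau^t=\min\{\eta_\tau^{t-1},(1+r)^k(\hat b^t)_\tau^\times\}.$$
By induction, $\theta_\tau^t\ge\hat b_\tau^t$ and $\eta_\tau^t\ge(\hat b^t)_\tau^\times$.

In all cases,
$$N_\tau\eta_\tau^t\le N_\tau(b^t)_\tau^\times+2^kK\sqrt{N_\tau L_\tau/b_\tau^t}.$$
Before freezing, this follows from $(1+r)^k\le1+2^kr$. After freezing, and in classes that stay at $1$, the left side is at most both $N_\tau$ and $2^kK^2L_\tau/b_\tau^t$. It is therefore at most their geometric mean.

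Lemma 2.3(2) and (4) now give
$$\lambda_{\eta^{t-1}}\le\mathbf Tf_{t-1}+O(K\delta_0)f_{t-1}^{-3/4}\le Q^{-1}(f_t)-C_1\delta_0.\tag{3}$$
The second inequality uses the hypothesis and $f_t\le f_{t-1}\le1$.

**The strategy.** In round $t$, first lower all stub cut-offs to $\theta^t$, and then lower all slot cut-offs to $\eta^t$. Always use free partners. If a cut-off still has to be lowered and there are unmatched candidates for the partner but no free one, we say that the strategy *stalls*. It then continues with arbitrary partners. Once a type has no unmatched objects, its cut-offs can be lowered without any partner.

By Lemmas 2.3(1), 2.4 and 2.5, the following holds with probability $1-O(t^*Re^{-L})$. The conclusions of Lemma 2.5 hold for all $(\theta^t,\eta^t)$, and after each half-round every $\sqrt{M_\tau}$ is within $C_1\sqrt{L_\tau}$ of $\sqrt{\mathbb EM_\tau}$. We show that there is then no stall.

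Suppose there is a stall while the stub cut-off of $\tau$ is being lowered in round $t$. Then $\theta_\tau^t=(1+r)\hat b_\tau^t$. All unmatched slots of type $\tau$ are heavy for $\eta^{t-1}$, so $M_\tau\le B_\tau(\eta^{t-1})$ after this half-round. On the other hand, (3) and $\sqrt{1+r}-1\ge r/3$ give
$$\sqrt{M_\tau}-\sqrt{B_\tau(\eta^{t-1})}\ge\frac r3\sqrt{N_\tau\eta_\tau^{t-1}\hat b_\tau^t}-2C_1\sqrt{L_\tau}\ge\Big(\frac K3-2C_1\Big)\sqrt{L_\tau}>0.$$

Suppose instead there is a stall while the slot cut-off of $\tau$ is being lowered. Then $\eta_\tau^t=(1+r)^k(\hat b^t)_\tau^\times\ge(1+r)(\theta^t)_\tau^\times$. All unmatched stubs of type $\tau$ are live for $\theta^t$, so $M_\tau\le A_\tau(\theta^t)$ after this half-round. But
$$\sqrt{M_\tau}-\sqrt{A_\tau(\theta^t)}\ge\frac r3\sqrt{N_\tau\theta_\tau^t(\theta^t)_\tau^\times}-2C_1\sqrt{L_\tau}>0.$$

So there is no stall, and by Observation 2.6 every hyperedge of the core is live for $\theta^{t^*}$. A class has $O(N_\tau\max f_{t^*}+L_\tau)$ such hyperedges. Summing over the classes of one index and using Lemma 2.3(1) proves the claim. ∎

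*Proof of Proposition 2.2(2).* We work in $G^-$.

**The barrier.** Let $b_\tau=\int\varphi_\tau f$, and for each class let $r=K\sqrt{L_\tau/(N_\tau b_\tau b_\tau^\times)}$. Discard the classes with $r>\frac12$ and put $\eta_\tau=0$ for them. For the others put
$$\theta_\tau=(1-r)b_\tau,\qquad\eta_\tau=(1-r)^kb_\tau^\times=(1-r)\theta_\tau^\times.$$
In both cases
$$N_\tau\eta_\tau\ge(1-2kr)N_\tau b_\tau^\times\ge N_\tau b_\tau^\times-2kK\sqrt{N_\tau L_\tau/b_\tau}.$$
By Lemma 2.3 and the hypothesis, $\lambda_\eta\ge Q^{-1}(f)+C_1\delta_0$. In particular, some class is kept. From now on we consider only the kept classes.

**The strategy.** While there is a free object, name it as the partner and lower the opposite cut-off until a match occurs. *Abort* if the cut-off first reaches its barrier, which is $\theta_\tau$ for stubs and $\eta_\tau$ for slots. After aborting or running out of free objects, *finish* by lowering all cut-offs to their barriers with arbitrary partners. Let $M_\tau$ be the resulting count of unmatched stubs of type $\tau$.

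Let $\mathcal B'_\tau$ be the event $\sqrt{M_\tau}>\sqrt{N_\tau\theta_\tau\eta_\tau}+C_1\sqrt{L_\tau}$. Suppose that no $\mathcal B_\tau$ and no $\mathcal B'_\tau$ occurs. By Lemma 2.5 and $1-\sqrt{1-r}\ge r/2$,
$$\min\big\{\sqrt{A_\tau(\theta)},\sqrt{B_\tau(\eta)}\big\}-\sqrt{M_\tau}\ge\big(2^{-k/2-1}K-2C_1\big)\sqrt{L_\tau}>0.\tag{4}$$

Before the finish, no live stub and no heavy slot is matched. Indeed, the first one could not be met by a cut-off, as its label is below the barrier. It could not be a free partner either, as all stubs of its frame, or all heavy slots of its vertex, would still be unmatched.

Suppose the strategy aborts at the stub barrier of $\tau$. In type $\tau$ the finish then lowers only the slot cut-off, so all heavy slots of this type stay unmatched. Thus $M_\tau\ge B_\tau(\eta)$, contradicting (4). An abort at the slot barrier likewise gives $M_\tau\ge A_\tau(\theta)$.

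Hence the strategy runs out of free objects while all live frames are unmatched. Live frames exist by (4), so the core is non-empty by Observation 2.6.

**Removing degenerate hyperedges.** Let $\mathcal N$ be the event that there are none. For a Poisson process, deleting the degenerate hyperedges has the same law as conditioning on $\mathcal N$.

For a given $\tau$, write $\mathcal N=\mathcal N_{\rm near}\cap\mathcal N_{\rm far}$, according to whether a class is near $\tau$. These two events are independent. Each index has $O(1)$ degenerate hyperedges in expectation, so $\Pr[\mathcal N_{\rm near}]=\Omega(1)$.

By Lemma 2.4(1), the hyperedges of the far classes are independent of the objects and labels of the near types. So $\mathcal B_\tau$ is independent of $\mathcal N_{\rm far}$. The same holds for $\mathcal B'_\tau$ by Lemma 2.4(2). Therefore
$$\Pr[\mathcal B_\tau\cup\mathcal B'_\tau\mid\mathcal N]\le\frac{\Pr[\mathcal B_\tau]+\Pr[\mathcal B'_\tau]}{\Pr[\mathcal N_{\rm near}]}=O(e^{-L_\tau}).$$
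Lemma 2.3(1) completes the proof. ∎

## 3 Analysis of Iterated Peeling with Perturbations

This section supplies the functions that Proposition 2.2 asks for.

**Proposition 3.1.** *There is a constant $D$ such that the following holds for all sufficiently small $\delta>0$.*

1. *For every constant density $0\le c<c^*$ and every $R\in\mathbb N$, there is a sequence as in Proposition 2.2(1) with $t^*=O(R/\delta)$ and $(\max f_{t^*})^k=O(\delta/(c^*-c))$.*
2. *There are $R=O(\log(1/\delta))$, a density function $c(\cdot)$ and a function as in Proposition 2.2(2), where $c(\cdot)$ equals $c^*+D\delta$ on $O(1)$ unit intervals and $c^*-\delta$ elsewhere.*

### 3.1 The Potential

We use the known formula for the orientability threshold [1, 2, 3, 8]. The equation
$$\xi Q(\xi)=k\ell\Pr[\mathrm{Po}(\xi)\ge\ell+1]$$
has a unique positive solution $\xi^*$, and $c^*=\xi^*/(kq_*^{k-1})$, where $q_*=Q(\xi^*)$. Define
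$$\Psi(q)=\int_0^qQ^{-1},\qquad\Phi(q)=\Psi(q)-c^*q^k.$$

**Lemma 3.2.** *Let $c\le\ell$ be a constant density.*

1. *Let $F:\mathbb R\to[0,1]$ be non-decreasing with limits $F_-\le F_+$, and let $X(p)=\inf\{x:F(x)\ge p\}$. Then*
$$\int_{F_-}^{F_+}(\mathbf TF)(X(p))\,dp=c\,(F_+^k-F_-^k).$$
2. *For every $f$, the function $\lambda=\mathbf Tf$ is continuously differentiable and $|\lambda'|=O(\sqrt\lambda)$.*
3. *$\Phi\ge0$ on $[0,1]$, with zeros exactly at $0$ and $q_*$. Moreover $\Phi''(q_*)>0$, $c^*<\ell$, and $\Psi(q)/q^k\to\infty$ as $q\to0$.*

*Proof.* (1) Let $u(y)=\int_y^{y+1}F$. For almost every $y$, the set of $p$ with $X(p)\in[y,y+1]$ has measure $F(y+1)-F(y)=u'(y)$. By Fubini's theorem the integral equals $ck\int u^{k-1}u'$.

(2) The function $g(y)=(\int_y^{y+1}f)^{k-1}$ is $(k-1)$-Lipschitz with values in $[0,1]$. We have $\lambda'(x)=ck(g(x)-g(x-1))$, while $\lambda(x)\ge ck\max\{g(x),g(x-1)\}^2/(2(k-1))$.

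(3) Since $Q^{-1}(p)\ge p^{1/\ell}$ and $k>1+1/\ell$, we have $\Psi(q)/q^k\to\infty$ at $0$. Differentiating shows that $\Psi(Q(\xi))=\ell\Pr[\mathrm{Po}(\xi)\ge\ell+1]$. So the derivative of $\Psi(q)/q^k$ at $q=Q(\xi)$ has the sign of
$$\xi Q(\xi)-k\ell\Pr[\mathrm{Po}(\xi)\ge\ell+1].$$
This vanishes only at $\xi^*$ and is positive for large $\xi$. Thus $q_*$ is the unique minimiser of $\Psi(q)/q^k$, with value $c^*$. In particular $c^*<\Psi(1)=\ell$.

Finally, $\Phi''(q_*)=1/Q'(\xi^*)-(k-1)\xi^*/q_*$. If this were at most $0$, then by equation (1) the function $\xi/Q(\xi)^{k-1}$ would be strictly decreasing on $(0,\xi^*]$. Its value at $\xi^*$ is $kc^*$. We would get $\Phi'>0$ on $(0,q_*)$, contradicting $\Phi(q_*)=0$. ∎

### 3.2 The Waves Pass

*Proof of Proposition 3.1(1).* The function $a(p)=Q^{-1}(p)-\delta p^{-3/4}$ is an increasing bijection from $(0,1)$ to $\mathbb R$. On $[0,R]$, put $f_0\equiv1$ and $f_t=a^{-1}(\mathbf Tf_{t-1})$. This sequence decreases, because $\mathbf T$ is monotone.

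To check regularity, write $\xi=Q^{-1}(f_t)$ and $\lambda=\mathbf Tf_{t-1}$, so that $\xi-\delta Q(\xi)^{-3/4}=\lambda$. Then $\lambda\le\xi=O(1)$ and $|\xi'|\le|\lambda'|=O(\sqrt\xi)$.

Since $\int f_0=R$, there is $t^*=O(R/\delta)$ with $\int(f_{t^*-1}-f_{t^*})\le\delta$. The function $f=f_{t^*}$ then satisfies $a(f)\le\mathbf Tf+O(\delta)$ on $[0,R]$.

Let $q=\max f$ and $F(x)=\sup_{x'\le x}f(x')$. For $0<p<q$, the point $X(p)$ is the first point of $[0,R]$ where $f\ge p$. Hence $a(p)\le\mathbf TF(X(p))+O(\delta)$. Integrating over $p$ and using Lemma 3.2(1) gives
$$\Psi(q)-4\delta\le cq^k+O(\delta).$$
As $\Psi(q)\ge c^*q^k$, we obtain $(c^*-c)q^k=O(\delta)$. ∎

### 3.3 The Waves Get Stuck

*Proof of Proposition 3.1(2).* We construct a stationary wave at density $c_+=c^*+D\delta$, with extra slack wherever the wave is close to $0$ or $q_*$. The slack then allows us to lower the density outside a bounded region.

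Fix a small constant $\gamma>0$ with these three properties:

- $4\gamma k\le q_*^k/2$.
- $Q(k\ell p^{k-1})\le p/2$ for $p\le\gamma$. This is possible because $(k-1)\ell\ge2$.
- $(Q^{-1})'(p)>c^*k(k-1)q_*^{k-2}$ for $|p-q_*|\le\gamma$. This is possible because $\Phi''(q_*)>0$.

Fix a smooth $\chi:[0,1]\to[0,1]$ that equals $1$ outside $(\gamma,q_*-\gamma)$ and $0$ on $[2\gamma,q_*-2\gamma]$. In this proof, $o(1)$ refers to $\delta\to0$ with $D$ fixed.

**The perturbed potential.** Let $p_0=\delta^{\ell/(\ell+1)}$ and define
$$a(p)=Q^{-1}(p)+2\delta p^{-3/4}+k(D+1)\delta\chi(p)\qquad(p_0\le p<1).$$
Put $a(p)=a(p_0)$ for $p<p_0$. We have $Q^{-1}(p)\ge p^{1/\ell}$ and, by equation (1), $(Q^{-1})'(p)\ge p^{1/\ell-1}/\ell$. Since $\delta p_0^{-3/4-1/\ell}=p_0^{1/4}$, it follows that
$$a=(1+o(1))\,Q^{-1},\qquad a'=(1+o(1))\,(Q^{-1})'\qquad\text{uniformly on }[p_0,1).\tag{5}$$

Let $H(\lambda)$ be the inverse of $a|_{[p_0,1)}$ for $\lambda\ge a(p_0)$, and let $H(\lambda)=0$ otherwise. Then $H$ is non-decreasing and right-continuous, and $H(\lambda)<p$ implies $\lambda<a(p)$.

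Put $U(q)=\int_0^qa-c_+q^k$. We have $p_0a(p_0)=O(\delta)$, so for a constant $C$ independent of $D$,
$$U(q_*)\le C\delta+4\gamma k(D+1)\delta-Dq_*^k\delta.$$
Fix $D$ large enough that this is negative. Note that $U=\Phi+O(\delta)$ uniformly. Also $U\ge0$ on a fixed neighbourhood of $0$, because $a\ge Q^{-1}$. By Lemma 3.2(3), a minimiser $\bar q$ of $U$ on $[0,1]$ therefore satisfies
$$\bar q=q_*+o(1),\qquad U(\bar q)<0,\qquad a(\bar q)=c_+k\bar q^{k-1}.$$

**A stationary wave.** Let $\mathbf T_+$ be the operator for the constant density $c_+$. Define
$$g_0=\bar q\,\mathbb 1_{[0,\infty)},\qquad g_{t+1}=H(\mathbf T_+g_t)\,\mathbb 1_{[0,\infty)}.$$
Each $g_t$ is non-decreasing in $x$ and equals $\bar q$ on $[t,\infty)$. The sequence is non-increasing in $t$. By right-continuity of $H$, its limit $g$ satisfies $g=H(\mathbf T_+g)$ on $[0,\infty)$.

Fix $t$ and $x>0$, and apply Lemma 3.2(1) to $F=\max\{g_t,g_t(x)\}$. For $g_t(x)<p<\bar q$ we have $X(p)\ge x$. Just to the left of $X(p)$ we have $H(\mathbf T_+g_t)=g_{t+1}\le g_t<p$. By continuity, $\mathbf T_+g_t(X(p))\le a(p)$.

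On $[x-1,\infty)$ we have $0\le F-g_t\le g_t(x)-g_t(x-1)$. Consequently,
$$c_+\big(\bar q^k-g_t(x)^k\big)\le\int_{g_t(x)}^{\bar q}a+O\big(g_t(x)-g_t(x-1)\big).$$
Letting $t\to\infty$ gives, for a constant $C$,
$$U(g(x))-U(\bar q)\le C\big(g(x)-g(x-1)\big)\qquad(x>0).\tag{6}$$

Since $U(0)=0>U(\bar q)$, this rules out $g(x)=0$. So $g\ge p_0$ and $a(g)=\mathbf T_+g$ on $(0,\infty)$. The same holds at $0$, by continuity of $\mathbf T_+g$. By (5) and Lemma 3.2(2), $\sqrt{Q^{-1}\circ g}$ is bounded and Lipschitz on $[0,\infty)$, with constants independent of $\delta$.

**The length of the wave.** We divide $[0,\infty)$ into three intervals according to the value of $g$.

- If $g(x+1)\le\gamma$, then $g(x)\le Q(k\ell g(x+1)^{k-1})\le g(x+1)/2$. As $g\ge p_0$, the interval where $g<\gamma$ has length $O(\log(1/\delta))$.
- If $g(x)\in[\gamma,q_*-\gamma]$, the left side of (6) is $\Omega(1)$. So the interval where this holds has length $O(1)$.
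- If $g(x)>q_*-\gamma$, we use $a(g(x))\ge c_+kg(x-1)^{k-1}$. This gives
$$a(\bar q)-a(g(x))\le c_+k(k-1)\bar q^{k-2}\big(\bar q-g(x-1)\big).$$
By (5) and the choice of $\gamma$, we get $\bar q-g(x)\le(1-\Omega(1))(\bar q-g(x-1))$.

Hence there is an even integer $R=O(\log(1/\delta))$ with $g(R/2-1)\ge\bar q-\delta^2$.

**Two waves back to back.** Put $f(x)=g(\min\{x,R-x\})$ on $[0,R]$. This function is regular, and $f\ge g-\delta^2$ on $(-\infty,R/2+1]$. By reflection symmetry,
$$\mathbf T_+f\ge a(f)-O(\delta^2)\ge Q^{-1}(f)+\delta f^{-3/4}+k(D+1)\delta\chi(f)\quad\text{on }[0,R].$$

Let $Z=\{x:f(x)\in[\gamma,q_*-\gamma]\}$. Set $c(\cdot)=c_+$ on the $O(1)$ intervals $[i,i+1)$ within distance $1$ of $Z$, and $c(\cdot)=c^*-\delta$ elsewhere. On $Z$ we have $\mathbf Tf=\mathbf T_+f$. Outside $Z$ we have $\mathbf Tf\ge\mathbf T_+f-k(D+1)\delta$ and $\chi(f)=1$. In both cases $\mathbf Tf\ge Q^{-1}(f)+\delta f^{-3/4}$. ∎

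## 4 Peelability of $F_n$ below $c^*-C\Delta$

So far we only know that the core is sparse in every window. The next lemma shows that such a core is empty. Since $R$ is unbounded, we localise before taking a first moment.

**Lemma 4.1.** *There is a constant $\mu>0$ such that, with probability $1-O(R/w)$, the core of $G(w,R,c)$ is either empty or has more than $\mu w$ hyperedges of some index.*

*Proof.* Suppose the core is non-empty and has at most $\mu w$ hyperedges of each index. Let $i$ be an index with the most core hyperedges. Let $t_d$ count the core hyperedges with index in $[i-d,i+d]$.

Fix a constant $d_0$ with $(1+\frac1{12k})^{d_0}>2d_0+1$. Since $t_{d_0}\le(2d_0+1)t_0$, some $d<d_0$ satisfies $t_{d+1}\le(1+\frac1{12k})t_d$.

Consider the $t=t_d$ hyperedges so selected. Every core hyperedge that meets one of them is counted by $t_{d+1}$. As $k/(\ell+1)\le k-\frac43$, they span at most
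$$kt_{d+1}/(\ell+1)\le(k-\tfrac54)\,t$$
vertices. So they lie in a set of $s=\lfloor(k-\frac54)t\rfloor\ge1$ vertices, chosen from $O(w)$ candidates determined by $i$. Note that $s=\Theta(t)$.

The number of hyperedges with index in $[i-d_0,i+d_0]$ inside a fixed $s$-set is Poisson with mean $O(w(s/w)^k)$. For given $i$ and $t$, the probability of such a configuration is therefore at most
$$\Big(\frac{Cw}t\Big)^s\Big(C\Big(\frac tw\Big)^{k-1}\Big)^t\le\Big(\frac{C't}w\Big)^{\lceil t/4\rceil}$$
for constants $C,C'$. For small $\mu$, the base on the right is at most $\frac12$ for all $t\le(2d_0+1)\mu w$. The sum over these $t$ is then $O(1/w)$. There are $R+1$ choices of $i$. ∎

To relate $G$ to $F_n$, let $\tilde F(c)$ be the version of $F_n$ with $\mathrm{Po}(czw_0)$ hyperedges. Use the coordinates $v_j=w_0x_j$ and write $\rho=\max_jv_j-\min_jv_j$. The tuples of $\tilde F(c)$ form a Poisson process on $[0,n)^k$ with intensity at most
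$$c\,w_0^{-k}(w_0-\rho)_+,$$
with equality on $[w_0,n-w_0)^k$. In the coordinates $v_j=wx_j$, the tuples of $G(w,R,c)$ have intensity $c\,w^{-k}(w-\rho)_+$ on $[0,Rw)^k$. Comparing intensities gives the following.

**Observation 4.2.** *There are couplings with these properties.*

1. *$\tilde F(c)$ is contained in $G(\lceil w_0\rceil,\lceil z+1\rceil,c+O(1/w_0))$.*
2. *For $w=\lfloor w_0\rfloor$, disjoint ranges of $Rw$ consecutive vertices within $[w_0,n-w_0)$ carry independent copies of $G(w,R,c-O(1/w_0))$ inside $\tilde F(c)$.*

*Proof of Theorem 1.3(1).* By monotonicity we may take $c=c^*-C\Delta$. A Chernoff bound gives $F_n\subseteq\tilde F(c^*-C\Delta/2)$, except with probability $\exp(-\Omega(C^2z\log n))$. For large $C$ this is $O(1/n)$. By Observation 4.2(1), it suffices to peel
$$G=G(w,R,c^*-C\Delta/3),\qquad w=\lceil w_0\rceil,\quad R=\lceil z+1\rceil.$$

Take $L=4\log n$ and $\delta=C_0\sqrt{L/w}\le2C_0\Delta$. Proposition 3.1(1) gives a sequence of length $t^*=O(n)$ with $\max f_{t^*}=O(C^{-1/k})$. By Proposition 2.2(1), with probability $1-O(n^{-2})$ the core of $G$ has $O(C^{-1/k}w+\sqrt w)$ hyperedges of each index.

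For large $C$ and $n$ this is at most $\mu w$. By Lemma 4.1, the core is then empty except with probability $O(R/w)=O(z^2/n)$. ∎

For fixed $z\in(0,1)$, the same proof gives $\ell$-peelability whp. Only the bound on the probability in the first step becomes weaker.

## 5 Non-Peelability of $F_n$ above $c^*-\kappa\Delta$

By Proposition 3.1(2), a slight excess of hyperedges in a bounded number of windows is enough to sustain a core. In a long chain, such an excess occurs somewhere by chance.

*Proof of Theorem 1.3(2).* Let $w=\lfloor w_0\rfloor$ and $L=\zeta\log n$, where $\zeta\in(0,1)$ is a constant to be chosen in terms of $\varepsilon$. Put $\delta=C_0\sqrt{L/w}$ and $\kappa=C_0\sqrt\zeta/2$. For large $n$ we have $1\le L\le w^{1/8}$. Also $\delta=o(1)$ and $c\ge c^*-\delta/2$.

Take $R=O(\log n)$ and $c(\cdot)$ from Proposition 3.1(2). Let $P'$ and $P$ be the laws of the Poisson processes defining $G(w,R,c(\cdot))$ and $G(w,R,c^*-\delta)$. Let $\mathcal E$ be the event that the non-degenerate hyperedges have a non-empty core. By Proposition 2.2(2), $P'(\mathcal E)\ge\frac12$ for large $n$.

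The two intensities differ only on a region of $P$-intensity $\nu=O(w)$. There they differ by a constant factor $1+\beta$ with $\beta=O(\delta)$. Thus
$$\mathbb E_P\big[(dP'/dP)^2\big]=e^{\nu\beta^2}\le n^{C_2\zeta}$$
for a constant $C_2$ independent of $\zeta$. By the Cauchy–Schwarz inequality,
$$P(\mathcal E)\ge P'(\mathcal E)^2\,n^{-C_2\zeta}\ge\tfrac14n^{-C_2\zeta}.$$
Choose $\zeta$ with $C_2\zeta\le\varepsilon/2$.

Whp $F_n$ contains $\tilde F(c^*-3\delta/4)$. By Observation 4.2(2), the latter contains $\Omega(z/R)$ independent copies of $G(w,R,c^*-\delta)$. The probability that $\mathcal E$ fails in all of them is at most $\exp(-\Omega(n^{\varepsilon/2}/\log n))=o(1)$. ∎

*Proof of Theorem 1.3(3).* Let $w=\lfloor w_0\rfloor$ and $L=\log n$, and put
$$\delta=\max\{e^{-z/C},\,C_0\sqrt{L/w}\}.$$
Choose $C$ large, and then $z_0$ large. For large $n$, Proposition 3.1(2) applies and gives $R=O(z/C)\le z-2$. The hypothesis implies $c\ge c^*+(D+1)\delta$.

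By a Chernoff bound and Observation 4.2(2), whp $F_n$ contains a copy of $G(w,R,c^*+D\delta)$, and hence a copy of $G(w,R,c(\cdot))$. By Proposition 2.2(2), the non-degenerate hyperedges of this copy have a non-empty core with probability $1-O(R/n)$. ∎

## 6 Conclusion

With the best choice of $z\ge z_0$, spatially coupled hypergraphs remain $\ell$-peelable up to $c^*n-\Theta(n^{2/3}(\log n)^{1/3})$ hyperedges. For polynomially growing $z=o(\sqrt n)$, the two borders cost $\Theta(n/z)$ hyperedges, and the fluctuations along the chain cost $\Theta(\sqrt{zn\log n})$.

We have not determined the leading constants, so our results give the order of the best $z$ but not its value in practice. The lower bound concerns the family $F(n,k,c,z)$ only. Whether some other distribution of i.i.d. hyperedges is $\ell$-peelable with a deficit of smaller order remains open.
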